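\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\bLam}{\bm{\Lambda}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

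\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\title{The Capacity-Equivocation Region of the Two-User Gaussian MIMO Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-user Gaussian multiple-input multiple-output (MIMO) broadcast channel with five messages: one common message and, for each user, one private and one confidential message. We determine its capacity region for arbitrary channel matrices and an arbitrary input covariance constraint. Equivalently, we determine the capacity-equivocation region when both users have arbitrary equivocation requirements. Dirty-paper coding with rate splitting is optimal, and strong secrecy costs no rate. We then determine the capacity region for every fixed error probability and every pair of fixed total variation secrecy levels, and prove an exponential strong converse.
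\end{abstract}

\section{Introduction}

We consider a transmitter with several antennas that serves two users. Both users decode a common message. Each user also decodes a message of its own, of which one part is confidential and must be hidden from the other user, while the remaining part is private and has no secrecy requirement. Varying the sizes of the two parts covers every level of secrecy between none and perfect secrecy. This is the two-sided version of the rate-equivocation problem of Csisz\'ar and K\"orner~\cite{CK}. For discrete memoryless channels, inner and outer bounds are given in~\cite{XCC,GKP}.

For the Gaussian MIMO channel, four special cases with three messages each have been solved. The first has a common message and two confidential messages. Its capacity region was found by Ekrem and Ulukus~\cite{EU} and, independently, by Liu, Liu, Poor and Shamai~\cite{LLPS13}, extending~\cite{LLPS10,LLL}. The second has a common message together with a private and a confidential message for the same user, and is solved in~\cite{EUeq}. The third has a common message and two private messages. It was still open when~\cite{EU} appeared, and was settled by Geng and Nair~\cite{GN}, extending~\cite{WSS}. The fourth has a common message, a confidential message for one user and a private message for the other, and is due to Goldfeld and Permuter~\cite{GP}. To our knowledge, the region was not known when both users have an individual message and one of these messages is only partly secret.

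Here, we find the capacity region with all five messages present. The coding scheme combines dirty-paper coding (DPC)~\cite{Costa}, in the secret form of~\cite{LLPS10}, with rate splitting. The main work is the converse, which needs an extremal inequality for three nested auxiliary random variables. We prove it directly for $n$ channel uses, along the interpolation path that Xu and Chen~\cite{XC} derived from the rotation argument of~\cite{GN} and used to reprove the result of~\cite{GN}. We show that this path yields a linearization of both users' mutual informations with one common matrix, and that these matrices are ordered along any chain of auxiliaries. Channel enhancement~\cite{WSS} then supplies the multiplier for the innermost auxiliary.

We also remove the requirement that the error probability and the leakage vanish. Strong converses are known for the scalar Gaussian broadcast channel~\cite{FT}, whose second-order behavior is studied in~\cite{Tan}, for degraded wiretap channels~\cite{HTW}, and for discrete wiretap channels~\cite{GW,TW}. For the last class, the capacity jumps when the error probability and the total variation leakage add up to one~\cite{GW}. We obtain the corresponding picture for the five-message MIMO channel. Because there are two secrecy constraints, an additional intermediate phase appears. The proof combines the change of measure of~\cite{TW} with the Wasserstein continuity argument of~\cite{PW}.

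\section{Channel Model and Main Results}

The channel is memoryless and is given by
\begin{align}
\bY_j=\bH_j\bX+\bN_j,\qquad j=1,2
\end{align}
where $\bX\in\mathbb{R}^t$, $\bH_j$ is an arbitrary $m_j\times t$ matrix, and $\bN_j$ is Gaussian with a positive definite covariance matrix. After whitening, we take $\bN_j\sim\mathcal{N}(\bzero,\bI)$. For a given $\bS\succeq\bzero$, the input satisfies
\begin{align}
\frac1n\sum_{i=1}^n E\left[\bX_i\bX_i^\top\right]\preceq\bS. \label{avg}
\end{align}
Logarithms are natural, and $\|\cdot\|_{\rm TV}$ denotes total variation distance, with values in $[0,1]$.

The messages $W_0,W_{1p},W_{1s},W_{2p},W_{2s}$ are independent and uniform, and we write $W_j=(W_{jp},W_{js})$. The encoder may be stochastic. User $j$ decodes $(W_0,W_j)$, and $P_e$ is the probability that at least one user errs. The rate tuple is
\begin{align}
\bR=(R_0,R_1,R_2,R_{1s},R_{2s})
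\end{align}
where $R_j$ is the total rate of $W_j$ and $R_{js}$ is the rate of $W_{js}$. We call $\bR$ \emph{admissible} if it is nonnegative and $R_{js}\le R_j$ for $j=1,2$. Let $V_1=(W_0,W_2,\bY_2^n)$ and $V_2=(W_0,W_1,\bY_1^n)$. As in~\cite{EU}, the secrecy requirement is
\begin{align}
\frac1n I(W_{js};V_j)\to0,\qquad j=1,2. \label{weak}
\end{align}
The capacity region $\cC(\bS)$ is the set of limits of the rate tuples of code sequences that satisfy (\ref{avg}), (\ref{weak}) and $P_e\to0$. It is closed, and it is convex by time-sharing. In the \emph{equivocation} formulation, $W_j$ is not split and (\ref{weak}) is replaced by the weaker condition
\begin{align}
\liminf_{n\to\infty}\frac1n H(W_j|V_j)\ge R_{js},\qquad j=1,2. \label{equiv}
\end{align}

Put $\bG_j=\bH_j^\top\bH_j$ and $f_j(\bK)=\frac12\log|\bI+\bK\bG_j|$. For $\bzero\preceq\bT_2\preceq\bT_1\preceq\bS$, define
\begin{align}
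r_{0j}&=f_j(\bS)-f_j(\bT_1), & r_0&=\min\{r_{01},r_{02}\},\\
r_1&=f_1(\bT_1)-f_1(\bT_2), & s_1&=r_1-f_2(\bT_1)+f_2(\bT_2),\\
r_2&=f_2(\bT_2), & s_2&=r_2-f_1(\bT_2).
\end{align}
For a weight vector $\bmu=(\mu_0,\mu_1,\mu_2,\nu_1,\nu_2)\ge\bzero$ with $\mu_1\ge\mu_2$, let
\begin{align}
\Phi(\bmu)=\max_{\bzero\preceq\bT_2\preceq\bT_1\preceq\bS}\ \max\{\mu_0,\mu_1\}\,r_0+\mu_1r_1+\mu_2r_2+\nu_1s_1+\nu_2s_2. \label{opt}
\end{align}
For $\mu_1<\mu_2$, define $\Phi(\bmu)$ by exchanging the roles of the users.

\begin{Theo}\label{thm1}
The capacity region is
\begin{align}
\cC(\bS)=\conv\big(\cR_{12}(\bS)\cup\cR_{21}(\bS)\big)
\end{align}
where $\cR_{12}(\bS)$ consists of the admissible tuples that satisfy
\begin{align}
R_0+(R_1-r_1)^++(R_2-r_2)^+&\le r_0 \label{poly1}\\
R_{js}&\le s_j^+,\qquad j=1,2 \label{poly2}
\end{align}
for some $\bzero\preceq\bT_2\preceq\bT_1\preceq\bS$, and $\cR_{21}(\bS)$ is the same region with the users exchanged. For every $\bmu\ge\bzero$, we have $\max_{\bR\in\cC(\bS)}\bmu\cdot\bR=\Phi(\bmu)$. The region does not change if (\ref{weak}) is weakened to (\ref{equiv}), or strengthened to $I(W_{js};V_j)\to0$.
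\end{Theo}

In $\cR_{12}(\bS)$, a layer with covariance $\bS-\bT_1$ is decoded by both users. It carries the common message and any private rate in excess of $r_1$ or $r_2$. The layers of the first and second users have covariances $\bT_1-\bT_2$ and $\bT_2$, and the second is dirty-paper coded against the first. Within each of these two layers, the private message provides the randomness that hides the confidential message. The encoding order that is optimal for a given $\bmu$ depends only on the sign of $\mu_1-\mu_2$, and not on the secrecy weights $\nu_1,\nu_2$.

Theorem~\ref{thm1} also solves the leakage problem of~\cite{GKP} for this channel. User $k\ne j$ decodes $(W_0,W_k)$, so $H(W_j|\bY_k^n)$ and $H(W_j|V_j)$ differ by $o(n)$. Hence $(R_0,R_1,R_2)$ is achievable with $\limsup\frac1nI(W_j;\bY_k^n)\le L_j$, $j=1,2$, if and only if $(R_0,R_1,R_2,(R_1-L_1)^+,(R_2-L_2)^+)\in\cC(\bS)$.

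We next allow the error and the leakage to stay bounded away from zero. As usual for strong converses, the input constraint is now imposed on every codeword:
\begin{align}
\frac1n\sum_{i=1}^n\bX_i\bX_i^\top\preceq\bS\quad\text{almost surely}. \label{peak}
\end{align}
Let $\Delta_j=\|P_{W_{js}V_j}-P_{W_{js}}P_{V_j}\|_{\rm TV}$. Let $\cC(\bS;\epsilon,\delta_1,\delta_2)$ be the set of limiting rate tuples of code sequences that satisfy (\ref{peak}), $\limsup P_e\le\epsilon$ and $\limsup\Delta_j\le\delta_j$, $j=1,2$. For $J\subseteq\{1,2\}$, let $\bR^J$ be $\bR$ with $R_{js}$ replaced by $0$ for each $j\notin J$. Let $\cC_J(\bS)$ be the set of admissible $\bR$ with $\bR^J\in\cC(\bS)$. This is the capacity region when only the messages $W_{js}$, $j\in J$, have to be secret.

\begin{Theo}\label{thm2}
For all $\epsilon\in[0,1)$ and $\delta_1,\delta_2\in[0,1]$,
\begin{align}
\cC(\bS;\epsilon,\delta_1,\delta_2)=\bigcap_{J:\ \epsilon+\sum_{j\in J}\delta_j<1}\cC_J(\bS). \label{phases}
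\end{align}
Moreover, if a code sequence satisfies (\ref{peak}) and its rates converge to a tuple outside $\cC_J(\bS)$, then $P_e+\sum_{j\in J}\Delta_j\ge1-e^{-cn}$ for some $c>0$ and all large $n$.
\end{Theo}

In particular, the region equals $\cC(\bS)$ whenever $\epsilon+\delta_1+\delta_2<1$. Section~\ref{sec:conn} shows that this threshold cannot be improved.

The input lies in the range of $\bS$ almost surely. By restricting the $\bH_j$ to that range, we assume $\bS\succ\bzero$ in the proofs, the case $\bS=\bzero$ being trivial.

\section{Proof of Theorem~\ref{thm1}}

\subsection{The Gaussian Optimization Problem}

For $\bK,\bP\succeq\bzero$, let $\bA_{\bK}(\bP)=\bP(\bI+\bK\bP)^{-1}$, and write $\bA_j(\bK)=\bA_{\bK}(\bG_j)$. The gradient of $f_j$ at $\bK$ is $\frac12\bA_j(\bK)$. The map $\bA_{\bK}$ is a bijection from the positive semi-definite cone onto the convex set $\{\bA\succeq\bzero:\bK^{1/2}\bA\bK^{1/2}\prec\bI\}$. Its inverse is $\bP_{\bK}(\bA)=\bA(\bI-\bK\bA)^{-1}$, with differential
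\begin{align}
d\bP=(\bI+\bP\bK)\,d\bA\,(\bI+\bK\bP). \label{dP}
\end{align}
Integrating (\ref{dP}) along a segment shows that
\begin{align}
\bA\preceq\bA'\quad\Longrightarrow\quad\bP_{\bK}(\bA)\preceq\bP_{\bK}(\bA'). \label{order}
\end{align}

For the converse, we will prove $\bmu\cdot\bR\le\Phi(\bmu)$. By symmetry, we may take $\mu_1\ge\mu_2$. If $\mu_0<\mu_1$, raising $\mu_0$ to $\mu_1$ leaves $\Phi$ unchanged and does not decrease $\bmu\cdot\bR$. We therefore assume $\mu_0\ge\mu_1\ge\mu_2$. For $\lambda=1-\bar\lambda\in[0,1]$, define
\begin{align}
\begin{aligned}
x_1&=\mu_1+\nu_1-\lambda\mu_0, &\qquad y_1&=-\nu_1-\bar\lambda\mu_0,\\
x_2&=-\mu_1-\nu_1-\nu_2, & y_2&=\mu_2+\nu_1+\nu_2,\\
x_3&=\nu_2, & y_3&=-\mu_2-\nu_2.
\end{aligned}\label{coef}
\end{align}
The sums $x_l+y_l$ equal $\mu_1-\mu_0$, $\mu_2-\mu_1$ and $-\mu_2$, so they are all nonpositive. Set $\bT_0=\bS$ and $\bT_3=\bzero$. When $r_0$ is replaced by $\lambda r_{01}+\bar\lambda r_{02}$, the objective in (\ref{opt}) becomes
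\begin{align}
\Psi_\lambda(\bT_1,\bT_2)=\mu_0\big(\lambda f_1(\bS)+\bar\lambda f_2(\bS)\big)+\sum_{l=1}^3\big(x_lf_1(\bT_l)+y_lf_2(\bT_l)\big).
\end{align}

\begin{Lem}\label{lem:kkt}
Let $(\bT_1,\bT_2)$ attain the maximum in (\ref{opt}). There exist $\lambda\in[0,1]$ with $\Psi_\lambda(\bT_1,\bT_2)=\Phi(\bmu)$ and matrices $\bM_0,\dots,\bM_3\succeq\bzero$ such that
\begin{align}
x_l\bA_1(\bT_l)+y_l\bA_2(\bT_l)&=\bM_{l-1}-\bM_l,\qquad l=1,2,3 \label{kkt1}\\
\bM_l(\bT_l-\bT_{l+1})&=\bzero,\qquad l=0,1,2. \label{kkt2}
\end{align}
\end{Lem}

\begin{IEEEproof}
Write $\bT=(\bT_1,\bT_2)$. The objective is $\min\{\Psi_0,\Psi_1\}$. The set $\mathcal{L}$ of those $\lambda$ with $\Psi_\lambda(\bT)=\Phi(\bmu)$ is $\{0\}$, $\{1\}$ or $[0,1]$. For every feasible $\bT'$, optimality gives $\min_{\lambda\in\mathcal{L}}\langle\nabla\Psi_\lambda(\bT),\bT'-\bT\rangle\le0$. By the minimax theorem, a single $\lambda\in\mathcal{L}$ works for all $\bT'$. Thus $\bT$ solves a linear semi-definite program, in which $(2\bS/3,\bS/3)$ is strictly feasible. Duality provides $\bM_0,\bM_1,\bM_2\succeq\bzero$ that satisfy (\ref{kkt2}), and (\ref{kkt1}) for $l=1,2$.

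The equation for $l=3$ holds if we define $\bM_3=\bM_2+(\mu_2+\nu_2)\bG_2-\nu_2\bG_1$. It remains to show that $\bM_3\succeq\bzero$. This is clear if $\nu_2=0$. Otherwise $y_2>0$, and we enhance the second user by setting $\tilde\bG=\bG_2+\bM_2/y_2$. Then
\begin{align}
\bA_{\bT_2}(\tilde\bG)=\bA_2(\bT_2)+\frac{\bM_2}{y_2}=\frac{-x_2\bA_1(\bT_2)+\bM_1}{y_2}\succeq\bA_1(\bT_2)
\end{align}
where the three steps use $\bM_2\bT_2=\bzero$, (\ref{kkt1}) for $l=2$, and $-x_2\ge y_2$, respectively. Hence $\tilde\bG\succeq\bG_1$ by (\ref{order}), and
\begin{align}
\bM_3=\nu_2(\tilde\bG-\bG_1)+\mu_2\bG_2+(1-\nu_2/y_2)\bM_2\succeq\bzero
\end{align}
as required.
\end{IEEEproof}

\subsection{An Extremal Inequality}

The next lemma holds in any dimension. In it, $\bX$ is any random vector with finite second moments, $U$ and $U'$ are finite-valued, and the noise is independent of $(U,U',\bX)$.

\begin{Lem}\label{lem:lin}
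One can assign a symmetric matrix $\bGam(U,\bK)$ to every $U$ and every $\bK\succeq\bzero$ so that the following statements hold.
\begin{enumerate}
\item There is a number $e\ge0$, the same for $j=1$ and $j=2$, such that
\begin{align}
I(\bX;\bY_j|U)=f_j(\bK)+\tfrac12\tr\big[\bA_j(\bK)\big(\bGam(U,\bK)-\bK\big)\big]+e.
\end{align}
\item $\bGam(U,\bK)\preceq E[\bX\bX^\top]$ and $\bGam(U,\bzero)\succeq\bzero$.
\item If $U$ is a function of $U'$, $\bzero\preceq\bK'\preceq\bK$ and $(\bK-\bK')\bv=\bzero$, then $\bv^\top\bGam(U',\bK')\bv\le\bv^\top\bGam(U,\bK)\bv$.
\end{enumerate}
\end{Lem}

\begin{IEEEproof}
Let $\mmse(\cdot|\cdot)$ denote the error covariance matrix of the conditional mean, and let $\bZ$ be an independent standard Gaussian vector of the appropriate size. By sufficiency, $I(\bX;\bH\bX+\bZ|U)$ and $\mmse(\bX|U,\bH\bX+\bZ)$ depend on $\bH$ only through $\bP=\bH^\top\bH$. Denote them by $\mathcal{I}(\bP)$ and $\bE(\bP)$, and define
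\begin{align}
\bGam_{\bP}=(\bI+\bK\bP)\bE(\bP)(\bI+\bP\bK)-\bK\bP\bK.
\end{align}

\emph{Step 1: A representation of $\bGam_{\bP}$.} Let $\bB,\bC$ be matrices of equal size, and let $\bm\Xi\sim\mathcal{N}(\bzero,\bK)$ be independent of everything else. Put $\bLam=\bI+\bB\bK\bB^\top$ and $\bP=\bC^\top\bLam^{-1}\bC$. We claim that
\begin{align}
\bGam_{\bP}=\mmse\big(\bX-\bK\bC^\top\bZ\,\big|\,U,\ \bC\bX+\bB\bm\Xi+\bZ\big)-\bK\bC^\top\bC\bK. \label{rep}
\end{align}
Let $\bN=\bB\bm\Xi+\bZ$ and $\bY=\bC\bX+\bN$, so that $\mmse(\bX|U,\bY)=\bE(\bP)$. We have $\bZ=\bLam^{-1}\bN+\tilde\bZ$, where $\tilde\bZ$ is independent of $(U,\bX,\bN)$ and has covariance $\bI-\bLam^{-1}$. Therefore
\begin{align}
\bX-\bK\bC^\top\bZ=(\bI+\bK\bP)\bX-\bK\bC^\top\bLam^{-1}\bY-\bK\bC^\top\tilde\bZ.
\end{align}
The error covariance of this vector given $(U,\bY)$ is $(\bI+\bK\bP)\bE(\bP)(\bI+\bP\bK)+\bK(\bC^\top\bC-\bP)\bK$, which proves (\ref{rep}).

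\emph{Step 2: Monotonicity.} For $\bP,\bP'\succeq\bzero$, apply (\ref{rep}) with $\bB=\bzero$ and with $\bC$ formed by stacking $\bP^{1/2}$ on $\bP'^{1/2}$. Discarding the second block of the observation can only increase the error covariance. The second block of $\bZ$ is then independent of all remaining variables, and contributes $\bK\bP'\bK$. Hence
\begin{align}
\bGam_{\bP+\bP'}\preceq\big(\bGam_{\bP}+\bK\bP\bK+\bK\bP'\bK\big)-\bK(\bP+\bP')\bK=\bGam_{\bP}. \label{mono}
\end{align}

\emph{Step 3: Differentiation.} For $\bP=\bP_{\bK}(\bA)$, write $\psi(\bA)=\mathcal{I}(\bP)-\frac12\log|\bI+\bK\bP|$ and $\bGam[\bA]=\bGam_{\bP}$. For inputs with finite second moments, the gradient of $I(\bX;\bH\bX+\bZ)$ with respect to $\bH$ is $\bH\mmse(\bX|\bH\bX+\bZ)$~\cite{PV}. Let $\bA$ move along a segment. In the interior of the segment, the kernel of $\bA$, which is also the kernel of $\bP$, is constant, so $\bH=\bP^{1/2}$ is smooth there. Applying the gradient formula for each value of $U$, and then (\ref{dP}), gives
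\begin{align}
d\psi=\tfrac12\tr\big[d\bP\,\big(\bE(\bP)-(\bI+\bK\bP)^{-1}\bK\big)\big]=\tfrac12\tr\big[d\bA\,(\bGam[\bA]-\bK)\big]. \label{dpsi}
\end{align}
Also, $\psi$ is continuous and $\bGam[\bA]$ is bounded on the closed segment.

\emph{Step 4: Statements 1 and 2.} Abbreviate $\bA_j=\bA_j(\bK)$, and define
\begin{align}
\bGam(U,\bK)=\int_0^1\bGam\big[(1-\gamma)\bA_1+\gamma\bA_2\big]\,d\gamma. \label{defGamma}
\end{align}
We have $\psi(\bA_j)=I(\bX;\bY_j|U)-f_j(\bK)$. Integrating (\ref{dpsi}) from $\bA_1$ to $\bA_2$ shows that
\begin{align}
e=\psi(\bA_j)-\tfrac12\tr\big[\bA_j(\bGam(U,\bK)-\bK)\big]
\end{align}
does not depend on $j$. Integrating from $\bzero$ to $\bA_2$, with $\psi(\bzero)=0$, gives
\begin{align}
e=\frac12\int_0^1\tr\Big[\bA_2\Big(\bGam[\gamma\bA_2]-\bGam\big[(1-\gamma)\bA_1+\gamma\bA_2\big]\Big)\Big]d\gamma\ge0
\end{align}
where the inequality follows from (\ref{order}) and (\ref{mono}). This is the first statement. The second holds because $\bGam_{\bP}\preceq\bE(\bzero)\preceq E[\bX\bX^\top]$ by (\ref{mono}), and because $\bGam_{\bP}=\bE(\bP)$ when $\bK=\bzero$.

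\emph{Step 5: Statement 3.} Fix $\gamma\in[0,1]$, and take
\begin{align}
\bC=\begin{bmatrix}\sqrt{1-\gamma}\,\bH_1\\-\sqrt{\gamma}\,\bH_2\end{bmatrix},\qquad
\bB=\begin{bmatrix}\sqrt{\gamma}\,\bH_1\\\sqrt{1-\gamma}\,\bH_2\end{bmatrix}.
\end{align}
This is the rotation of~\cite{GN,XC}. The matrix $\bLam+\bC\bK\bC^\top$ is block diagonal with blocks $\bI+\bH_j\bK\bH_j^\top$. So $\bP=\bC^\top\bLam^{-1}\bC$ satisfies
\begin{align}
\bA_{\bK}(\bP)=\bC^\top(\bLam+\bC\bK\bC^\top)^{-1}\bC=(1-\gamma)\bA_1+\gamma\bA_2.
\end{align}
Thus the integrand in (\ref{defGamma}) is the right-hand side of (\ref{rep}), with matrices $\bB,\bC$ that do not depend on $\bK$.

Write $\bm\Xi=\bm\Xi'+\bm\Xi''$, where the two terms are independent Gaussian vectors with covariances $\bK'$ and $\bK-\bK'$. Since $\bK\bv=\bK'\bv$, the random variable $\xi=\bv^\top(\bX-\bK\bC^\top\bZ)$ and the constant $\bv^\top\bK\bC^\top\bC\bK\bv$ are unchanged when $\bK$ is replaced by $\bK'$. Moreover,
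\begin{align}
\mmse(\xi|U,\bC\bX+\bB\bm\Xi+\bZ)\ge\mmse(\xi|U',\bC\bX+\bB\bm\Xi'+\bZ,\bm\Xi'')=\mmse(\xi|U',\bC\bX+\bB\bm\Xi'+\bZ)
\end{align}
because $\bm\Xi''$ is independent of the other variables. Integrating over $\gamma$ completes the proof.
\end{IEEEproof}

We now apply Lemma~\ref{lem:lin} to a block of channel uses. For any joint distribution of $(W_0,W_1,W_2,\bY_1^n,\bY_2^n)$, define
\begin{align}
\rho_0&=\tfrac1n\min_jI(W_0;\bY_j^n), \nonumber\\
\rho_1&=\tfrac1nI(W_1;\bY_1^n|W_0), & \sigma_1&=\rho_1-\tfrac1nI(W_1;\bY_2^n|W_0), \label{rho}\\
\rho_2&=\tfrac1nI(W_2;\bY_2^n|W_0,W_1), & \sigma_2&=\rho_2-\tfrac1nI(W_2;\bY_1^n|W_0,W_1) \nonumber
\end{align}
and let $\bm\rho=(\rho_0,\rho_1,\rho_2,\sigma_1,\sigma_2)$.

\begin{Lem}\label{lem:ext}
Let $W_0,W_1,W_2$ be finite-valued and possibly dependent. Let $\bX^n$ satisfy (\ref{avg}), and let the noise be independent of $(W_0,W_1,W_2,\bX^n)$. Suppose that $\mu_0\ge\mu_1\ge\mu_2$, and that $\lambda$ and a feasible pair $(\bT_1,\bT_2)$ satisfy (\ref{kkt1})--(\ref{kkt2}) with $\bM_0,\dots,\bM_3\succeq\bzero$. Then $\bmu\cdot\bm\rho\le\Psi_\lambda(\bT_1,\bT_2)$. In particular, by Lemma~\ref{lem:kkt}, $\bmu\cdot\bm\rho\le\Phi(\bmu)$.
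\end{Lem}

\begin{IEEEproof}
Let $U_1=W_0$, $U_2=(W_0,W_1)$ and $U_3=(W_0,W_1,W_2)$. Put $a_l=\frac1nI(\bX^n;\bY_1^n|U_l)$ and $b_l=\frac1nI(\bX^n;\bY_2^n|U_l)$. The maximum entropy theorem and the concavity of $f_j$ give $\frac1nI(\bX^n;\bY_j^n)\le f_j(\bS)$. By the chain rule,
\begin{gather}
\rho_0\le\lambda(f_1(\bS)-a_1)+\bar\lambda(f_2(\bS)-b_1),\qquad \rho_1=a_1-a_2,\qquad\rho_2=b_2-b_3,\\
\sigma_1=\rho_1-(b_1-b_2),\qquad\sigma_2=\rho_2-(a_2-a_3).
\end{gather}

Apply Lemma~\ref{lem:lin} to $\bX^n$, with channel matrices $\bI_n\otimes\bH_j$. Let $\bGam_l$ be the average of the $n$ diagonal $t\times t$ blocks of $\bGam(U_l,\bI_n\otimes\bT_l)$, and let $ne_l$ be the corresponding number $e$. The second statement of that lemma gives $\bGam_1\preceq\bS$ and $\bGam_3\succeq\bzero$. The third, applied to vectors supported on one block, gives $\bv^\top(\bGam_{l+1}-\bGam_l)\bv\le0$ whenever $(\bT_l-\bT_{l+1})\bv=\bzero$, for $l=1,2$. Now
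\begin{align}
\bmu\cdot\bm\rho&\le\mu_0\big(\lambda f_1(\bS)+\bar\lambda f_2(\bS)\big)+\sum_{l=1}^3(x_la_l+y_lb_l)\\
&=\Psi_\lambda(\bT_1,\bT_2)+\sum_{l=1}^3(x_l+y_l)e_l+\frac12\sum_{l=1}^3\tr\big[(\bM_{l-1}-\bM_l)(\bGam_l-\bT_l)\big] \label{c1}\\
&\le\Psi_\lambda(\bT_1,\bT_2)+\frac12\Big(\tr[\bM_0(\bGam_1-\bS)]+\sum_{l=1}^2\tr[\bM_l(\bGam_{l+1}-\bGam_l)]-\tr[\bM_3\bGam_3]\Big) \label{c2}\\
&\le\Psi_\lambda(\bT_1,\bT_2) \label{c3}
\end{align}
where (\ref{c1}) uses the first statement of Lemma~\ref{lem:lin} and (\ref{kkt1}), and (\ref{c2}) uses $(x_l+y_l)e_l\le0$, summation by parts and (\ref{kkt2}). Finally, (\ref{c3}) follows from the properties of the $\bGam_l$ listed above, since the range of $\bM_l$ lies in the kernel of $\bT_l-\bT_{l+1}$.
\end{IEEEproof}

\subsection{Converse}

Consider any joint distribution with $H(W_0,W_j|\bY_j^n)\le\zeta$ for $j=1,2$. Directly from (\ref{rho}),
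\begin{align}
H(W_0)\le n\rho_0+\zeta,\quad H(W_1|W_0)\le n\rho_1+\zeta,\quad H(W_2|W_0,W_1)\le n\rho_2+\zeta. \label{fano1}
\end{align}
Since $H(W_1|V_1)\le H(W_1|W_0)-I(W_1;\bY_2^n|W_0)$ and $H(W_2|V_2)=H(W_2|W_0,W_1)-I(W_2;\bY_1^n|W_0,W_1)$, we also have
\begin{align}
H(W_j|V_j)\le n\sigma_j+\zeta,\qquad j=1,2. \label{fano2}
\end{align}
If $P_e\to0$, Fano's inequality gives $\zeta=o(n)$. Under (\ref{equiv}), and therefore also under (\ref{weak}), we obtain $\bR\le\bm\rho+o(1)$ coordinatewise. Lemma~\ref{lem:ext} then yields $\bmu\cdot\bR\le\Phi(\bmu)$.

Let $\cR$ be the compact convex set $\conv(\cR_{12}(\bS)\cup\cR_{21}(\bS))$. Note that $s_j^+\le r_j$. Hence the polytope (\ref{poly1})--(\ref{poly2}) contains both $(r_0,r_1,r_2,s_1^+,s_2^+)$ and $(0,r_0+r_1,r_2,s_1^+,s_2^+)$, and so $\Phi(\bmu)\le\max_{\bR'\in\cR}\bmu\cdot\bR'$.

Suppose that $\bR$ is admissible and that $\bmu\cdot\bR\le\Phi(\bmu)$ for all $\bmu\ge\bzero$. By separation from the closed convex set $\cR-\mathbb{R}_+^5$, we have $\bR\le\bR'$ for some $\bR'\in\cR$. We can pass from $\bR'$ to $\bR$ by first scaling down each $R_{js}$ with $R_j$ fixed, then scaling down each $R_j-R_{js}$ with $R_{js}$ fixed, and then scaling down $R_0$. These maps are linear and send every polytope into itself, so they preserve $\cR$. We conclude that
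\begin{align}
\bR\text{ admissible and }\bmu\cdot\bR\le\Phi(\bmu)\text{ for all }\bmu\ge\bzero\quad\Longrightarrow\quad\bR\in\cR. \label{sep}
\end{align}
This proves the converse. The formula for $\max\bmu\cdot\bR$ follows once $\cR$ is shown to be achievable.

\subsection{Achievability}\label{sec:ach}

We construct codes that satisfy (\ref{peak}) and for which $P_e$, $\Delta_j$ and $I(W_{js};V_j)$ all vanish. All messages will be bit strings. The encoder may then replace message bits by its own random bits, move bits from $W_{js}$ to $W_{jp}$, or use bits of $W_0$ to carry part of $W_{jp}$. None of these operations increases $P_e$, $\Delta_j$ or $I(W_{js};V_j)$. By these operations, time-sharing and symmetry, it suffices to approach the point $(r_0,r_1,r_2,s_1^+,s_2^+)$. By continuity, we may also shrink $(\bS,\bT_1,\bT_2)$ by a factor close to $1$, so that the covariance of the input below is strictly smaller than the constraint.

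We use the auxiliaries of~\cite{LLPS10,LLPS13}. Let $\bX=\bX_{(0)}+\bX_{(1)}+\bX_{(2)}$, where the terms are independent zero-mean Gaussian vectors with covariances $\bS-\bT_1$, $\bT_1-\bT_2$ and $\bT_2$. Put
\begin{align}
U_0=\bX_{(0)},\quad U_1=\bX_{(1)},\quad U_2=\bX_{(2)}+\bm\Theta\bH_2\bX_{(1)},\quad\bm\Theta=\bT_2\bH_2^\top(\bI+\bH_2\bT_2\bH_2^\top)^{-1}.
\end{align}
The range of $\bm\Theta$ lies in that of $\bT_2$, so $I(U_1;U_2)$ is finite. The vector $U_2-\bm\Theta(\bY_2-\bH_2U_0)=\bX_{(2)}-\bm\Theta(\bH_2\bX_{(2)}+\bN_2)$ is independent of $(U_0,U_1,\bY_2)$, so $I(U_1;U_2|U_0,\bY_2)=0$. With $k=3-j$, the chain rule now gives
\begin{align}
\begin{aligned}
r_0&=\min_jI(U_0;\bY_j), &\quad r_2&=I(U_2;\bY_2|U_0)-I(U_2;U_1|U_0),\\
r_1&=I(U_1;\bY_1|U_0), & s_j&=I(U_j;\bY_j|U_0)-I(U_j;U_k,\bY_k|U_0).
\end{aligned}\label{rates}
\end{align}
Choose admissible rates that are each either zero or strictly below the corresponding value in (\ref{rates}). If $R_0=0$, set $\bX_{(0)}=\bzero$, which does not affect the other four values.

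Replace each $U_l$ by a finite quantization $\hat U_l$, leaving $\bX$ unchanged. Since $U_0$ is independent of $(U_1,U_2)$, every term in (\ref{rates}) is an unconditional, finite mutual information, and it converges as the quantization is refined. So for a fine quantization and a small $\eta>0$, the numbers
\begin{align}
\tilde R_0=\max_jH(\hat U_0|\bY_j)+\eta,\qquad\tilde R_j=H(\hat U_j|\hat U_0,\bY_j)+\eta,\quad j=1,2
\end{align}
satisfy each of the following inequalities in which the message rate is positive:
\begin{gather}
R_0+\tilde R_0<H(\hat U_0),\qquad R_1+\tilde R_1<H(\hat U_1|\hat U_0),\qquad R_2+\tilde R_2<H(\hat U_2|\hat U_0,\hat U_1), \label{unif}\\
R_{js}+\tilde R_j<H(\hat U_j|\hat U_0,\hat U_k,\bY_k). \label{sec}
\end{gather}

We follow the random binning method of~\cite{YAG}, which rests on two standard facts. Let $(A_i,B_i)$ be i.i.d.\ with $A$ finite-valued and $B$ arbitrary, and let $\varphi$ be a uniformly random map of rate $R$ defined on the values of $A^n$.
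\begin{itemize}
\item If $R<H(A|B)$, the expected total variation distance between $P_{\varphi(A^n)B^n}$ and the product of the uniform distribution with $P_{B^n}$ is exponentially small~\cite{BBCM}.
\item If $R>H(A|B)$, then $A^n$ can be recovered from $(\varphi(A^n),B^n)$ with exponentially small expected error probability~\cite{SW}.
\end{itemize}
The exponential decay in both facts comes from Chernoff's bound for $-\log P(A|B)$, whose moment generating function is finite on $(-\infty,1]$.

Draw $n$ i.i.d.\ copies of $(\hat U_0,\hat U_1,\hat U_2,\bX,\bY_1,\bY_2)$. If $R_l>0$, map $\hat U_l^n$ randomly to a pair $(W_l,F_l)$ of rates $(R_l,\tilde R_l)$. If $R_l=0$, let this pair be constant. Write $W=(W_0,W_1,W_2)$ and $F=(F_0,F_1,F_2)$. For some choice of the maps, all of the following hold up to exponentially small errors.
\begin{enumerate}
\item $(W,F)$ is uniform, by three successive uses of (\ref{unif}).
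\item User $j$ recovers $(W_0,W_j)$ from $(\bY_j^n,F)$, by decoding $\hat U_0^n$ and then, if $R_j>0$, $\hat U_j^n$.
\item If $R_{js}>0$, then $(W_{js},F_j)$ is uniform and independent of $(\hat U_0^n,\hat U_k^n,\bY_k^n)$, by (\ref{sec}). Hence $W_{js}$ is uniform and independent of $(F,V_j)$.
\item $\bX^n$ satisfies the inequality in (\ref{peak}), by Chernoff's bound.
\end{enumerate}

Now draw $(W,F)$ exactly uniformly, and draw $\bX^n$ from its conditional distribution given $(W,F)$. Send $\bzero$ instead if this distribution is undefined or if $\bX^n$ violates (\ref{peak}). By the first and fourth properties, the joint distribution of $(W,F,\bX^n,\bY_1^n,\bY_2^n)$ changes by an exponentially small amount in total variation. Each value of $F$ now defines a code, and the average of $P_e+\Delta_1+\Delta_2$ over $F$ is exponentially small. We fix a value of $F$ that is at least as good as the average. Finally, $I(W_{js};V_j)\le nR_{js}\Delta_j+h_b(\Delta_j)\to0$ by the continuity of conditional entropy, where $h_b$ is the binary entropy function. This completes the proof of Theorem~\ref{thm1}.

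\section{Proof of Theorem~\ref{thm2}}

\subsection{Converse}

Fix $J$ and a code of length $n$ with rate tuple $\bR$ that satisfies (\ref{peak}). Let $P$ be the distribution induced by the code. Suppose that $\kappa=1-P_e-\sum_{j\in J}\Delta_j$ is positive, and put $d=\log(4/\kappa)$. We will show that for every $\bmu\ge\bzero$,
\begin{align}
\bmu\cdot\bR^J\le\Phi(\bmu)+c_{\bmu}\Big(\sqrt{d/n}+d/n\Big) \label{finite}
\end{align}
where $c_{\bmu}$ depends only on $\bmu$, $\bS$ and the channel. As before, we may assume $\mu_0\ge\mu_1\ge\mu_2$.

We first change the measure as in~\cite{TW}. For $j\in J$, let $\mathcal{E}_j$ be the event $P(W_{js}|V_j)>e^{d-nR_{js}}$. By Markov's inequality, it has probability at most $\kappa/4$ under $P_{W_{js}}P_{V_j}$, and hence at most $\Delta_j+\kappa/4$ under $P$. Let $Q$ be $P$ conditioned on the event that both users decode correctly and no $\mathcal{E}_j$, $j\in J$, occurs. This event has probability at least $\kappa/2$, so $Q\le e^dP$ and $D(Q\|P)\le d$.

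The bound $Q\le e^dP$ shows that the three entropies in (\ref{fano1}), evaluated under $Q$, are at least $nR_0-d$, $nR_1-d$ and $nR_2-d$. For $j\in J$,
\begin{align}
H_Q(W_j|V_j)\ge H_Q(W_{js}|V_j)=-E_Q\log P(W_{js}|V_j)-D(Q_{W_{js}|V_j}\|P_{W_{js}|V_j}|Q_{V_j})\ge nR_{js}-2d.
\end{align}
For $j\notin J$, we use $H_Q(W_j|V_j)\ge0$. Under $Q$ there are no decoding errors, so (\ref{fano1})--(\ref{fano2}) hold with $\zeta=0$. Therefore, coordinatewise,
\begin{align}
\bR^J\le\bm\rho(Q)+2d/n. \label{underQ}
\end{align}

The noise is not Gaussian under $Q$, so Lemma~\ref{lem:ext} does not apply to $Q$. Let $Q'$ be the distribution obtained by drawing $(W,\bX^n)$ from $Q$ and passing $\bX^n$ through the true channel. By the chain rule, $D(Q\|Q')\le d$. The following estimate adapts an argument of~\cite{PW}.

\begin{Lem}\label{lem:cont}
Let $\beta_j^2=\tr(\bG_j\bS)$. For every function $U$ of the messages,
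\begin{align}
\big|h_Q(\bY_j^n|U)-h_{Q'}(\bY_j^n|U)\big|\le2d+\Big(\beta_j+\sqrt{\beta_j^2+m_j}\Big)\sqrt{2nd}.
\end{align}
\end{Lem}

\begin{IEEEproof}
Let $\tilde\bX=(\bI_n\otimes\bH_j)\bX^n$. By (\ref{peak}), $\|\tilde\bX\|\le\beta_j\sqrt n$. The conditional density $q(\mathbf{y}|u)$ of $\bY_j^n$ under $Q'$ satisfies
\begin{align}
-\log q(\mathbf{y}|u)=\tfrac12\|\mathbf{y}\|^2-g_u(\mathbf{y})+\text{const},\qquad g_u(\mathbf{y})=\log E_Q\big[e^{\mathbf{y}^\top\tilde\bX-\|\tilde\bX\|^2/2}\,\big|\,U=u\big]
\end{align}
and $g_u$ is $\beta_j\sqrt n$-Lipschitz. The entropy $h_{Q'}(\bY_j^n|U)$ equals $-E_{Q'}\log q$. The entropy $h_Q(\bY_j^n|U)$ equals $-E_Q\log q$ minus a conditional divergence that lies in $[0,d]$.

Talagrand's inequality~\cite{Tal} states that a distribution at divergence $D$ from the standard Gaussian can be coupled with it so that the mean squared distance is at most $2D$. Apply it to the noise of user $j$, conditionally on $(W,\bX^n)$. This couples the outputs $\bY$ and $\bY'$ under $Q$ and $Q'$ so that they share $(W,\bX^n)$ and $E\|\bY-\bY'\|^2\le2d$. Then $|Eg_U(\bY)-Eg_U(\bY')|\le\beta_j\sqrt{2nd}$. Since $E\|\bY'\|^2\le n(\beta_j^2+m_j)$, the Cauchy--Schwarz inequality gives
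\begin{align}
\tfrac12\big|E\|\bY\|^2-E\|\bY'\|^2\big|\le\sqrt{2nd(\beta_j^2+m_j)}+d.
\end{align}
Adding the three contributions proves the lemma.
\end{IEEEproof}

Every mutual information in (\ref{rho}) is a difference of two entropies of this type. Hence $\bm\rho(Q)$ and $\bm\rho(Q')$ differ by $O(\sqrt{d/n}+d/n)$. Lemma~\ref{lem:ext} does apply to $Q'$, because it allows dependent messages and because (\ref{peak}) holds under $Q'$. Together with (\ref{underQ}), this proves (\ref{finite}).

Suppose now that the rates of a code sequence converge to $\bR\notin\cC_J(\bS)$. By (\ref{sep}), some $\bmu\ge\bzero$ has $\bmu\cdot\bR^J>\Phi(\bmu)$. By (\ref{finite}), for all large $n$ either $\kappa\le0$ or $d\ge c'n$, with a fixed $c'>0$. This proves the exponential bound in Theorem~\ref{thm2}. That bound in turn gives the inclusion $\subseteq$ in (\ref{phases}).

\subsection{Achievability}

Section~\ref{sec:ach} provides, for every point of $\cC_J(\bS)$, codes that satisfy (\ref{peak}) and have $P_e\to0$ and $\Delta_j\to0$ for $j\in J$. We let the encoder choose at random, independently of the messages, between such codes and the all-zero input. The all-zero input has $\Delta_1=\Delta_2=0$. Since the distribution of $W_{js}$ is fixed, $\Delta_j$ is convex under such mixing. Let $\mathcal{J}$ be the family of sets $J$ that appear in (\ref{phases}). It contains the empty set and is closed under taking subsets.

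Suppose first that $\mathcal{J}$ has a unique maximal element $J$. Then $\delta_j\ge1-\epsilon$ for every $j\notin J$. The encoder uses a code for $\cC_J(\bS)$ with probability $1-\epsilon$, and the all-zero input otherwise. This meets all three constraints.

The only other case is $\mathcal{J}=\{\emptyset,\{1\},\{2\}\}$. Here $\delta_1+\delta_2\ge1-\epsilon$, so we can choose $q_j\in[0,\delta_j]$ with $q_1+q_2=1-\epsilon$. For a point of $\cC_{\{1\}}(\bS)\cap\cC_{\{2\}}(\bS)$, take one code for each of the two regions, and shorten the messages so that their sizes agree. With probability $q_j$, the encoder uses the code that protects only the other user's confidential message. With probability $\epsilon$, it sends zero.

The encoder announces which of the two codes it uses by repeating $\mathbf{x}$ or $-\mathbf{x}$ for $\lceil\sqrt n\rceil$ extra channel uses. Here $\mathbf{x}\mathbf{x}^\top\preceq\bS$, and $\bH_j\mathbf{x}\ne\bzero$ whenever $\bH_j\ne\bzero$; a user with $\bH_j=\bzero$ has nothing to decode. The announcement costs no rate, has vanishing error probability, and is independent of the messages. Thus $\limsup P_e\le\epsilon$ and $\limsup\Delta_j\le q_j\le\delta_j$, which completes the proof of Theorem~\ref{thm2}.

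\section{Connections to the Three-Message Channels}\label{sec:conn}

Each of the four cases listed in the introduction corresponds to setting two weights in (\ref{opt}) to zero. Taking $\nu_1=\nu_2=0$ gives the problem of~\cite{GN}, and taking $\mu_1=\nu_1=0$ gives that of~\cite{EUeq}. Taking $\mu_2=\nu_1=0$ gives the problem of~\cite{GP}. There $\mu_1\ge\mu_2$ always holds, which explains the observation in~\cite{GP} that one encoding order suffices. Taking $\mu_1=\mu_2=0$ gives the problem of~\cite{EU,LLPS13}. There the converse applies with either labeling of the users, so both encoding orders attain every weighted sum rate, as found in those papers.

Ekrem and Ulukus~\cite{EU} also noted that their optimality conditions coincide with those for the private sum rate of the channel without secrecy. This is a case of a general identity. Suppose that $\mu_0\ge\mu_1\ge\mu_2$ and $\bmu\ne\bzero$. The coefficients $x_1,y_1,x_2,y_2$ in (\ref{coef}) are unchanged if the secrecy weights are set to zero and the other parameters are replaced by
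\begin{align}
\mu_l'=\mu_l+\nu_1+\nu_2,\quad l=0,1,2,\qquad\lambda'=\frac{\lambda\mu_0+\nu_2}{\mu_0'}.
\end{align}
Thus the secrecy requirements shift the three rate weights by the same amount. When $\mu_1=\mu_2=0$, the shifted private weights are equal, which is the sum-rate case of~\cite{EU}.

Finally, we use the channel of~\cite{EU} to show that the intermediate phase in Theorem~\ref{thm2} is a distinct one. Let $\bS=\bI$, $\bG_1=\diag(3,1)$ and $\bG_2=\diag(1,3)$. For $\bmu=(\frac25,0,0,1,1)$, conditions (\ref{kkt1})--(\ref{kkt2}) hold with $\lambda=\frac12$, $\bT_1=\bI$, $\bT_2=\diag(0,1)$ and
\begin{align}
\bM_0=\bzero,\quad\bM_1=\diag(0,\tfrac12),\quad\bM_2=\diag(4,0),\quad\bM_3=2\bI.
\end{align}
By Lemma~\ref{lem:ext} and (\ref{fano1})--(\ref{fano2}), every point of $\cC(\bS)$ satisfies $\frac25R_0+R_{1s}+R_{2s}\le\log2$. On the other hand, $\bT_1=\diag(1,\frac13)$ and $\bT_2=\diag(0,\frac13)$ give $r_0=\frac12\log\frac32$, $r_1=\log2$ and $s_1=r_2=\frac12\log2$. So the tuple with
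\begin{align}
R_0=\tfrac12\log\tfrac32,\qquad R_1=R_2=R_{1s}=R_{2s}=\tfrac12\log2
\end{align}
lies in $\cC_{\{1\}}(\bS)$ and, by symmetry, in $\cC_{\{2\}}(\bS)$, but not in $\cC(\bS)$. For this channel, $\cC(\bS;\epsilon,\delta_1,\delta_2)=\cC(\bS)$ holds if and only if $\epsilon+\delta_1+\delta_2<1$.

\section{Conclusions}

We determined the capacity region of the two-user Gaussian MIMO broadcast channel with a common message and with private and confidential messages for both users, under both weak and strong secrecy. We also determined the region for all fixed error probabilities and total variation secrecy levels, with an exponential strong converse. The converses rest on a linearization that serves both users' mutual informations at once. It uses an interpolation between two channels, and we do not obtain the capacity region for three or more users.

\end{document}
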